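\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sfm}{\mathsf{m}}

\begin{document}

\title[Zeros of fully packed loop polynomials]{Zeros of fully packed loop polynomials and the deformed Knizhnik--Zamolodchikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the zeros of the polynomials attached to link patterns with nested arches, by degenerating a solution of the deformed Knizhnik--Zamolodchikov equations at resonant parameters. This proves the Fonseca--Nadeau root conjecture for indeterminate loop weight, and for all small non-zero real loop weights. For fully packed loops, where the weight is one, it shows that every conjectured zero occurs with at least its conjectured multiplicity.
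\end{abstract}

\section{Introduction}

\subsection{Background}

A fully packed loop configuration on the $n\times n$ grid joins $2n$ boundary points in a non-crossing matching $\pi$, called its link pattern. Let $A_\pi$ count the configurations with pattern $\pi$. Razumov and Stroganov \cite{RS} conjectured, and Cantini and Sportiello \cite{CS} proved, that these numbers are the stationary weights of the $O(1)$ loop model. They are therefore special values of a polynomial solution of the deformed Knizhnik--Zamolodchikov (KZ) equations \cite{DZ1,DZ2,Pasquier}. That solution has a free parameter, the loop weight $\tau$, and fully packed loops correspond to $\tau=1$.

Write $(\pi)_t$ for $\pi$ surrounded by $t$ nested arches. Following a conjecture of Zuber \cite{Zuber}, it was shown in \cite{CKLN} that $A_{(\pi)_t}$ is a polynomial $A_\pi(t)$ in $t$. Fonseca and Zinn-Justin \cite{FZ} obtained its analogue $\psi_\pi(\tau,t)$ for arbitrary loop weight. Fonseca and Nadeau \cite{FN} then proposed a rule for all the real zeros of these polynomials, with multiplicities, and proved it in special cases. Fonseca \cite{Fonseca} proved that the predicted negative integers are zeros, and that the values at the other integers in the same range factorize. To our knowledge the multiplicities, and the absence of other zeros, have remained open for general $\pi$, also when $\tau$ is an indeterminate.

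We approach this problem with the idea that Chen, de Gier and Wheeler \cite{CGW} used to construct stochastic dualities. They take a solution of the deformed KZ equations which depends on a parameter absent from the local relations. At a resonant value of that parameter, the leading coefficient of the solution still obeys the local relations, but is confined to a smaller sector. Here the parameter is $t$, the resonant values are negative integers, and the sectors are labelled by the number of arches which leave a block of sites.

\subsection{The conjectured zeros}

Let $\pi$ be a link pattern on the sites $1,\dots,2n$. An {\it exit} of an interval of sites $B$ is a site of $B$ whose partner lies outside $B$. For $1\le p\le n-1$, define
\begin{align*}
m_p(\pi):=\tfrac12\,\#\big\{\text{exits of }\{p+1,\dots,2n-p\}\big\},
\qquad
M(\pi):=\sum_{p=1}^{n-1}m_p(\pi).
\end{align*}
If $a_1<\dots<a_n$ are the left ends of the arches, put $d(\pi):=\sum_i(a_i-i)$.

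\begin{conj}[Fonseca--Nadeau \cite{FN}]
\label{conj}
{\rm (a)} The real zeros of $A_\pi(t)=\psi_\pi(1,t)$ are the integers $-p$ with $m_p(\pi)>0$, and $-p$ has multiplicity $m_p(\pi)$.
{\rm (b)} The same is true of $\psi_\pi(\tau,t)$, regarded as a polynomial in $t$ with coefficients in $\Q[\tau]$.
\end{conj}

\begin{thm}
\label{thm:main}
For every link pattern $\pi$ there is a polynomial $R_\pi(\tau,x)$, with $d(\pi)!\,R_\pi\in\Z[\tau,x]$, such that
\begin{align}
\label{main}
\psi_\pi(\tau,t)=\tau^{M(\pi)}\prod_{p=1}^{n-1}(t+p)^{m_p(\pi)}\cdot R_\pi(\tau,\tau t),
\qquad
R_\pi(0,x)>0\quad\text{for all real }x.
\end{align}
Moreover:
\begin{enumerate}
\item[(i)] Conjecture \ref{conj}{\rm (b)} holds, and $\psi_\pi(\tau,t)$ has no further complex zero independent of $\tau$.
\item[(ii)] There is $\tau_\pi>0$ such that, for each real $\tau$ with $0<|\tau|<\tau_\pi$, the real zeros of $t\mapsto\psi_\pi(\tau,t)$ and their multiplicities are exactly the conjectured ones.
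\item[(iii)] The polynomial $d(\pi)!\,A_\pi(t)$ is divisible in $\Z[t]$ by $\prod_p(t+p)^{m_p(\pi)}$.
\end{enumerate}
\end{thm}

Part (a) of the conjecture is not settled in full. It is reduced to the assertion that $R_\pi(1,t)$ has no real zero, which we do not prove.

\subsection{Resonance as a source of zeros}

The argument has three steps.
\begin{itemize}
\item Outer arches affect the solution only through a function $F(w)$ of one variable, which commutes with the local relations. For $t$ homogeneous arches, $F=(1+\tau w)^t$.
\item The value $t=-p$ is produced by $p$ genuine arches with resonant spectral parameters. If $j$ generic arches are added to these, the solution is confined to patterns with $m_p\le j$. The $j$-th Taylor coefficient at $t=-p$ is then confined to the same patterns.
\item As $\tau\to0$ with $x=\tau t$ fixed, the local relations become a differential equation in $x$. Its solution counts walks on link patterns, which gives the inequality in \eqref{main}.
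\end{itemize}
The only substantial outside input is Theorem \ref{thm:exist}.

\subsection{Notation and conventions}

A pattern of size $N$ has $2N$ sites. The {\it rainbow} is the pattern in which all arches are nested. An arch $\{i,i+1\}$ is called {\it short}, and we abbreviate $(\pi)_1$ to $(\pi)$.

The Temperley--Lieb generator $e_i$ multiplies a pattern by $\tau$ if it contains $\{i,i+1\}$. Otherwise it replaces the arches $\{i,k\},\{i+1,l\}$ by $\{i,i+1\},\{k,l\}$. We write $\rho\to_i\pi$ when $\pi$ arises from $\rho$ in this second way.

Unless a value is specified, $\tau$ is an indeterminate. We set
\begin{align*}
\br{u}{v}:=1+\tau v+uv,\qquad
\Delta(u_1,\dots,u_k):=\prod_{i<j}\br{u_i}{u_j},\qquad
\theta(u):=-\frac{1}{\tau+u},
\end{align*}
so that $\br{u}{v}=0$ precisely when $v=\theta(u)$. With $s_i$ exchanging the $i$-th and $(i+1)$-th variables, let
\begin{align*}
\partial_i:=\frac{1-s_i}{u_i-u_{i+1}},\qquad \nabla_i:=\br{u_i}{u_{i+1}}\,\partial_i .
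\end{align*}
The monomial symmetric polynomial of a partition $\lambda$ is $\sfm_\lambda$, and $\ell(\lambda)$ is the number of parts of $\lambda$.

\section{Link patterns and the deformed Knizhnik--Zamolodchikov equations}

We first put the equations in a form which involves only $\tau$. We then solve them recursively, and use the recursion to describe the effect of outer arches.

\subsection{Exchange relations}

\begin{thm}[Di Francesco--Zinn-Justin \cite{DZ1,DZ2}, Pasquier \cite{Pasquier}, Cantini--Sportiello \cite{CS}]
\label{thm:exist}
Let $\tau=-q-q^{-1}$. There is a vector $Z=\sum_\pi Z_\pi(z_1,\dots,z_{2N})\,\pi$, with polynomial components indexed by the patterns of size $N$, such that
\begin{align*}
(qz_i-q^{-1}z_{i+1})\,s_iZ=\big((qz_{i+1}-q^{-1}z_i)+(z_{i+1}-z_i)e_i\big)Z,\qquad 1\le i<2N.
\end{align*}
Its rainbow component is the product of $(qz_i-q^{-1}z_j)/(q-q^{-1})$ over all pairs $i<j\le N$ and $N<i<j$. At $\tau=1$ and $z_1=\dots=z_{2N}=1$ one has $Z_\pi=A_\pi$.
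\end{thm}

We use the substitution $z_i=(1-q^{-1}u_i)/(1-qu_i)$, familiar from the integral formulae of \cite{FZ}. It gives
\begin{align*}
qz_i-q^{-1}z_j=\frac{(q-q^{-1})\br{u_i}{u_j}}{(1-qu_i)(1-qu_j)},
\qquad
z_j-z_i=\frac{(q-q^{-1})(u_j-u_i)}{(1-qu_i)(1-qu_j)} .
\end{align*}
Hence $\Psi(u):=Z\prod_i(1-qu_i)^{N-1}$ has rainbow component $\Delta(u_1,\dots,u_N)\Delta(u_{N+1},\dots,u_{2N})$, and
\begin{align}
\label{exch}
\br{u_i}{u_{i+1}}\,s_i\Psi=\big(\br{u_{i+1}}{u_i}+(u_{i+1}-u_i)e_i\big)\Psi .
\end{align}
The homogeneous point is now $u=0$. In components, \eqref{exch} says that
\begin{align}
\label{E0}
&\Psi_\pi/\br{u_i}{u_{i+1}}\ \text{ is invariant under } s_i, && \text{if }\{i,i+1\}\notin\pi,\\
\label{E1}
&\sum_{\rho\to_i\pi}\Psi_\rho=\nabla_i\Psi_\pi, && \text{if }\{i,i+1\}\in\pi .
\end{align}

\subsection{Triangular recursion on a block}

A {\it block} is an interval $B$ of $2r$ sites. A site of $B$ is a {\it closer} if its partner lies in $B$ and to its left. A pattern with $2m$ exits has $r-m$ closers. The closers determine the arches inside $B$ by the usual matching of brackets, because no exit lies beneath such an arch.

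Let $\sigma(\pi)$ be the sum of the positions of the closers. Call $\pi$ {\it extremal} if the closers are the last $r-m$ sites of $B$. We write $\rho\succ\pi$ if $\rho$ has more exits than $\pi$, or equally many exits and $\sigma(\rho)>\sigma(\pi)$.

\begin{prop}
\label{prop:rec}
Suppose that $\pi$ is not extremal. Choose $i,i+1\in B$ such that $i$ is a closer and $i+1$ is not, and put $\pi^+=e_i\pi$. Then
\begin{align}
\label{rec}
\Psi_\pi=\nabla_i\Psi_{\pi^+}-\sum_{\rho\to_i\pi^+,\ \rho\ne\pi}\Psi_\rho ,
\end{align}
and $\rho\succ\pi^+\succ\pi$ for every $\rho$ in the sum. If $\pi$ has no exits, then $\pi^+$ and all these $\rho$ have no exits and agree with $\pi$ outside $B$.
\end{prop}

\begin{proof}
Equation \eqref{rec} is \eqref{E1} for $\pi^+$. Let $k$ and $l$ be the partners of $i$ and $i+1$ in $\pi$. Passing to $\pi^+$ preserves the number of exits and replaces the closer $i$ by $i+1$. Thus $\pi^+\succ\pi$.

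Now let $\rho\to_i\pi^+$, and let $k',l'$ be the partners of $i,i+1$ in $\rho$. Then $\{k',l'\}$ is an arch of $\pi^+$, and $i,i+1,l',k'$ are in cyclic order. If $k',l'\notin B$, then $\rho$ has two more exits than $\pi^+$. Otherwise the number of exits is unchanged, and the cyclic order leaves three cases.

{\bf (a)} $k',l'\in B$ and $l'<k'<i$. The closer $k'$ of $\pi^+$ is replaced by $i$, so $\rho\succ\pi^+$.

{\bf (b)} $l'\in B$ and $l'>i+1$, while $k'\notin B$ or $k'>l'$. The closer $i+1$ is replaced by $l'$, so $\rho\succ\pi^+$.

{\bf (c)} $k'\in B$ and $k'<i$, while $l'\notin B$ or $l'>i+1$. Then $\rho$ and $\pi$ have the same closers. Hence $k'=k$, so $l'=l$ and $\rho=\pi$.

Finally, if $\pi$ has no exits then $\{k,l\}$ lies in $B$ and encloses $\{i,i+1\}$ in $\pi^+$. Since $\rho$ is non-crossing, $\{k',l'\}$ equals this arch or lies beneath it.
\end{proof}

For patterns of size $n$, take $B$ to be the set of all sites. Define operators $D_\pi$ by $D_{\rm rainbow}=1$ and
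\begin{align*}
D_\pi=\nabla_iD_{\pi^+}-\sum_{\rho\to_i\pi^+,\ \rho\neq\pi}D_\rho,
\end{align*}
always with the smallest admissible $i$. Here $d(\pi)=\sigma({\rm rainbow})-\sigma(\pi)$. With $d=d(\pi)$, we therefore have
\begin{align}
\label{leading}
D_\pi=\nabla_{i_d}\cdots\nabla_{i_1}+(\text{an integer combination of shorter words in the }\nabla_i).
\end{align}
By the last part of Proposition \ref{prop:rec}, $D_{(\pi)}$ is the same operator as $D_\pi$, acting on the inner $2n$ variables.

By \eqref{rec}, $\Psi_\pi$ is $D_\pi$ applied to the rainbow component. The operators $\nabla_i$ do not raise the maximal degree in a single variable. So in size $N$, each $\Psi_\pi$ is a polynomial over $\Z[\tau]$ of degree at most $N-1$ in each variable.

\subsection{Nested arches}

\begin{defn}
Let $\pi$ have size $n$, and let $F(w)$ be a rational function or a formal power series. We set
\begin{align*}
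\Psi_\pi(u;F):=D_\pi\big[\Delta(u_1,\dots,u_n)\,\Delta(u_{n+1},\dots,u_{2n})\,F(u_1)\cdots F(u_n)\big].
\end{align*}
\end{defn}

\begin{prop}
\label{prop:nest}
Let $H_{\alpha,\beta}(w):=\br{\alpha}{w}/\br{w}{\beta}$. Then
\begin{align}
\label{nest1}
\Psi_{(\pi)}(\alpha,u,\beta;F)&=F(\alpha)\prod_{i=1}^{2n}\br{u_i}{\beta}\cdot\Psi_\pi(u;FH_{\alpha,\beta}),\\
\label{nestK}
\Psi_{(\pi)_K}(\alpha_K,\dots,\alpha_1,u,\beta_1,\dots,\beta_K)
&=C\cdot\Psi_\pi\Big(u;\prod_{k=1}^KH_{\alpha_k,\beta_k}\Big),
\end{align}
where $C=\Delta(\alpha_K,\dots,\alpha_1)\Delta(\beta_1,\dots,\beta_K)\prod_{i,k}\br{u_i}{\beta_k}$.
\end{prop}

\begin{proof}
Both identities are immediate for the rainbow. The prefactors are symmetric in $u_1,\dots,u_{2n}$, so they commute with $D_\pi$.
\end{proof}

If all $\alpha_k$ and $\beta_k$ vanish, then $C=1$ and $H_{0,0}=1+\tau w$. The polynomial which interpolates the homogeneous values $\Psi_{(\pi)_t}(0)$ is therefore
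\begin{align}
\label{psi}
\psi_\pi(\tau,t)=\Psi_\pi\big(0;(1+\tau w)^t\big),
\end{align}
in agreement with \cite{FZ}. For a power series $f(u_1,\dots,u_n)$, put
\begin{align*}
\cL_\pi(f):=D_\pi\big[\Delta(u_1,\dots,u_n)\Delta(u_{n+1},\dots,u_{2n})f\big]_{u=0}.
\end{align*}
By \eqref{leading}, this linear functional annihilates all monomials of degree greater than $d(\pi)$.

\begin{prop}
\label{prop:Phi}
Let $d=d(\pi)$. One has $\psi_\pi(\tau,t)=\Phi_\pi(\tau,\tau t)$, where $d!\,\Phi_\pi\in\Z[\tau,x]$. The polynomial $\Phi_\pi$ has degree $d$ in $x$, and its leading coefficient is a positive rational number.
\end{prop}

\begin{proof}
Expanding \eqref{psi}, and writing $x=\tau t$, we obtain
\begin{align*}
\Phi_\pi(\tau,x)=\sum_{|\lambda|\le d}\cL_\pi(\sfm_\lambda)\prod_{i}\frac{x(x-\tau)\cdots(x-(\lambda_i-1)\tau)}{\lambda_i!}.
\end{align*}
This gives the integrality and the bound on the degree. By \eqref{leading}, the coefficient of $x^d$ is
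$\partial_{i_d}\cdots\partial_{i_1}(u_1+\dots+u_n)^d/d!$. The word $s_{i_d}\cdots s_{i_1}$ is a reduced word for the Grassmannian permutation with first values $a_1<\dots<a_n$. On symmetric polynomials of degree $d$ in $u_1,\dots,u_n$, its divided difference extracts the coefficient of the Schur polynomial with parts $a_i-i$ \cite{Macdonald}. In $(u_1+\dots+u_n)^d$ that coefficient is the number of standard tableaux of this shape, which is positive.
\end{proof}

\section{Reduction at resonance}

\subsection{Forced factors}

The next two properties are well known; the second is the wheel condition of \cite{FJMM,Kasatani,Pasquier}. We include their short proofs.

\begin{prop}
\label{prop:factors}
{\rm (a)} If $\pi$ has no short arch inside $\{a,\dots,b\}$, then $\Delta(u_a,\dots,u_b)$ divides $\Psi_\pi$.

{\rm (b)} If $i<j<k$, every $\Psi_\pi$ vanishes when $u_j=\theta(u_i)$ and $u_k=\theta(u_j)$.
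\end{prop}

\begin{proof}
(a) By \eqref{E0}, the quotient $\Psi_\pi/\Delta(u_a,\dots,u_b)$ is symmetric in $u_a,\dots,u_b$. The polynomials $\br{u_i}{u_j}$, $i\ne j$, are irreducible and pairwise non-proportional. If $\br{u_i}{u_j}$ divided the reduced denominator, then so would $\br{u_j}{u_i}$. But only one of these divides $\Delta$.

(b) No pattern contains both $\{i,i+1\}$ and $\{i+1,i+2\}$, so (a) settles the case of three consecutive sites. If $j>i+1$, then \eqref{exch} expresses $\br{u_{i+1}}{u_i}\Psi$ linearly in terms of $s_i\Psi$. The factor $\br{u_{i+1}}{u_i}$ is not identically zero on our locus, as $u_{i+1}$ is free. Hence the claim for $(i,j,k)$ follows from that for $(i+1,j,k)$. The site $k$ is moved to the left in the same way.
\end{proof}

\subsection{Reduction}

Fix a block $B$ of $2r$ sites in the system of size $N$. Specialize the variables outside $B$ to elements of a field $\mathbb{K}\supset\Q(\tau)$. We call $v\in\mathbb{K}\setminus\{0,-\tau\}$ a {\it resonance} if some site to the left of $B$ carries the value $\theta^{-1}(v)$, and some site to the right of $B$ carries the value $\theta(v)$.

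\begin{thm}
\label{thm:red}
Suppose that there are $\kappa$ distinct resonances. Then the specialized polynomial $\Psi_\pi$ is zero for every pattern with $2m$ exits, where $m>N-r-\kappa$.
\end{thm}

\begin{proof}
First let $\pi$ be extremal. The first $r+m$ sites of $B$ contain no closer, and hence no short arch. Let $b$ be the first of these sites. By Proposition \ref{prop:factors}(a), $\Psi_\pi$ is divisible by $r+m-1$ factors $\br{u_b}{u_j}$ with $j\in B$. By Proposition \ref{prop:factors}(b), it is also divisible by $u_b-v$ for each resonance $v$. These factors are pairwise coprime, and their product has degree $r+m-1+\kappa>N-1$ in $u_b$. So $\Psi_\pi=0$.

The recursion \eqref{rec} acts only on variables in $B$, so it survives the specialization. It expresses every non-extremal component in terms of components which are larger under $\succ$, and these have at least as many exits. Descending induction completes the proof.
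\end{proof}

\subsection{Zeros at negative integers}

We now realize the negative power $(1+\tau w)^{-p}$ by resonant arches. The case $j=0$ of the following proposition is the vanishing result of Fonseca \cite{Fonseca}, who also treated negative $t$ by means of spectral parameters. The $j$ additional arches are what give access to multiplicities.

\begin{prop}
\label{prop:G}
Let $\pi$ have size $n$, let $1\le p\le n-1$, and let $0\le j<m_p(\pi)$. For indeterminates $c_l,y_l$, put
\begin{align*}
G(w)=1+\sum_{l=1}^{j}\frac{c_lw}{1-y_lw}.
\end{align*}
Then $\Psi_\pi\big(0;(1+\tau w)^{-p}G(w)\big)=0$.
\end{prop}

\begin{proof}
Write $\hat k=2n+1-k$. Use \eqref{nestK} with $K=p+j$, so that $N=n+p+j$. Take for $B$ the sites carrying $u_{p+1},\dots,u_{2n-p}$, so that $r=n-p$. For $1\le k\le p$, set
\begin{align}
\label{spec}
\alpha_k=\theta^{-2}(u_{\hat k})=-\tau+\frac{u_{\hat k}}{1+\tau u_{\hat k}},
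\qquad
\beta_k=\theta^{2}(u_k)=\frac{\tau+u_k}{1-\tau^2-\tau u_k},
\end{align}
and leave all other variables free. The $2p$ values $\theta(u_k)$ and $\theta^{-1}(u_{\hat k})$ are distinct resonances. Thus $N-r-\kappa=j<m_p(\pi)$, and Theorem \ref{thm:red} shows that the left side of \eqref{nestK} vanishes. The factor $C$ is not identically zero under \eqref{spec}. Hence $\Psi_\pi(u;\prod_kH_{\alpha_k,\beta_k})$ vanishes under \eqref{spec}.

As a function of independent variables $u,\alpha,\beta$, this last expression is a polynomial divided by $\prod_{i,k}\br{u_i}{\beta_k}$. At $u=0$, \eqref{spec} gives $\alpha_k=-\tau$ and $\beta_k=\tau/(1-\tau^2)$, and the denominator is non-zero. We may therefore set $u=0$. For $k\le p$ this gives
\begin{align*}
H_{\alpha_k,\beta_k}(w)=\frac{1-\tau^2}{1+\tau w}.
\end{align*}
Up to a constant, the product of the other $j$ factors is $\prod_{l}(1-b_lw)/(1-y_lw)$, with $b_l,y_l$ algebraically independent. By partial fractions this is $G$, with $c_l,y_l$ algebraically independent. The constants can be dropped, since $\Psi_\pi(0;F)$ is homogeneous in $F$.
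\end{proof}

\begin{thm}
\label{thm:div}
The polynomial $\psi_\pi(\tau,t)$ is divisible by $(t+p)^{m_p(\pi)}$, for all $1\le p\le n-1$.
\end{thm}

\begin{proof}
Let $\cL'(f)=\cL_\pi\big(f\prod_{i\le n}(1+\tau u_i)^{-p}\big)$, and let $\lambda$ have $j<m_p(\pi)$ parts. Proposition \ref{prop:G} states that $\cL'\big(G(u_1)\cdots G(u_n)\big)=0$. The coefficient of $\prod_{l\le j}c_ly_l^{\lambda_l-1}$ in $G(u_1)\cdots G(u_n)$ is a positive multiple of $\sfm_\lambda(u_1,\dots,u_n)$. Hence
\begin{align*}
\cL'(\sfm_\lambda)=0\qquad\text{whenever }\ \ell(\lambda)<m_p(\pi).
\end{align*}
On the other hand, \eqref{psi} gives the finite expansion
\begin{align*}
\psi_\pi(\tau,-p+\epsilon)=\sum_\lambda\tau^{|\lambda|}\,\cL'(\sfm_\lambda)\prod_{i=1}^{\ell(\lambda)}\binom{\epsilon}{\lambda_i}.
\end{align*}
The term indexed by $\lambda$ is divisible by $\epsilon^{\ell(\lambda)}$, which proves the claim.
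\end{proof}

It follows that $d(\pi)!\,\Phi_\pi$ is divisible in $\Q(\tau)[x]$ by $\prod_p(x+p\tau)^{m_p(\pi)}$. This divisor is monic with coefficients in $\Z[\tau]$, so
\begin{align}
\label{defR}
\Phi_\pi(\tau,x)=\prod_{p=1}^{n-1}(x+p\tau)^{m_p(\pi)}\cdot R_\pi(\tau,x),
\qquad d(\pi)!\,R_\pi\in\Z[\tau,x].
\end{align}
This is the factorization in \eqref{main}.

\section{Vanishing loop weight}

It remains to study the polynomials
\begin{align}
\label{defphi}
\varphi_\pi(x):=\Phi_\pi(0,x)=\Psi_\pi(0;e^{xw})\big|_{\tau=0}=x^{M(\pi)}R_\pi(0,x).
\end{align}
Both $\varphi_\pi$ and $M(\pi)$ are unchanged when $\pi$ is replaced by $(\pi)$; for $\varphi_\pi$ this follows from \eqref{nest1}. In this section we therefore identify $\pi$ with the infinite pattern obtained by adding outer arches indefinitely.

\subsection{A differential equation}

We sum the exchange relations over all bonds, as in the derivation of the stationary equation of the loop model \cite{DZ1}. Here the boundary terms do not cancel.

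\begin{prop}
\label{prop:ode}
For every pattern $\pi$,
\begin{align}
\label{ode}
2\varphi_\pi'(x)+x\,\varphi_\pi(x)=\sum_i\sum_{\rho\to_i\pi}\varphi_\rho(x).
\end{align}
The sum on the right is finite.
\end{prop}

\begin{proof}
Represent the pattern as $\pi=(\pi_0)$, of size $n\ge2$. Every short arch lies beneath $\{1,2n\}$. So the patterns $\rho'$ with $\rho'\to_i(\pi)_K$ are exactly the $(\rho)_K$ with $\rho\to_i\pi$ in size $n$. This also proves finiteness.

Let $\delta_i$ denote $\partial/\partial u_i$, evaluated at $u=0$. Apply \eqref{E0} and \eqref{E1} to $(\pi)_K$, with the outer variables equal to zero, and use \eqref{nestK}. For $1\le i<2n$ and $t=K$, we find
\begin{align*}
(\delta_i-\delta_{i+1})\Psi_\pi\big(u;(1+\tau w)^t\big)=
\begin{cases}
\sum_{\rho\to_i\pi}\psi_\rho(\tau,t), & \{i,i+1\}\in\pi,\\[2pt]
-\tau\,\psi_\pi(\tau,t), & \{i,i+1\}\notin\pi.
\end{cases}
\end{align*}
Both sides are polynomials in $\tau$ and $x=\tau t$. The identity holds for all integers $K\ge0$, and hence for all $x$. Setting $\tau=0$ and summing over $i$ gives
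\begin{align*}
(\delta_1-\delta_{2n})\Psi_\pi(u;e^{xw})\big|_{\tau=0}=\sum_i\sum_{\rho\to_i\pi}\varphi_\rho(x).
\end{align*}
By \eqref{nest1}, at $\tau=0$ we have
\begin{align*}
\Psi_\pi(\alpha,0,\dots,0,\beta;e^{xw})
=e^{x\alpha}\,\Psi_{\pi_0}\Big(0;e^{xw}\frac{1+\alpha w}{1+\beta w}\Big).
\end{align*}
To first order in $\alpha$ and $\beta$, this equals $e^{x\alpha}\varphi_\pi(x+\alpha-\beta)$. Applying $\delta_1-\delta_{2n}$ gives the left side of \eqref{ode}.
\end{proof}

\subsection{Walks on link patterns}

Label the sites by half-integers, symmetrically about zero, so that the rainbow joins $k$ to $-k$. Counting the symmetric blocks which each arch leaves, we obtain
\begin{align}
\label{cost}
2M(\pi)=\sum_{\{k,l\}\in\pi}\big|\,|k|-|l|\,\big| .
\end{align}
In particular, $M(\pi)=0$ only for the rainbow.

Let $W_k(\pi)$ be the number of walks
\begin{align*}
{\rm rainbow}=\rho_0\to_{i_1}\rho_1\to_{i_2}\cdots\to_{i_k}\rho_k=\pi ,
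\end{align*}
where walks with different labels $i_1,\dots,i_k$ are counted separately.

\begin{prop}
\label{prop:walk}
One has $W_{M(\pi)}(\pi)>0$, and $W_k(\pi)=0$ unless $k\equiv M(\pi)\pmod 2$.
\end{prop}

\begin{proof}
For the first claim it suffices to find, for each $\pi$ other than the rainbow, a step $\rho\to_i\pi$ with $M(\rho)=M(\pi)-1$. Such a pattern $\pi$ has a short arch other than $\{-\frac12,\frac12\}$. After a reflection, we may take it to be $\{s,s+1\}$ with $s>0$.

The block $\{-s,\dots,s\}$ has an even number of exits, one of which is $s$. Let $k$ be the largest of the others, and let $l$ be its partner. The sites strictly between $k$ and $s$ are matched among themselves. Form $\rho$ by replacing $\{s,s+1\}$ and $\{k,l\}$ with $\{k,s\}$ and $\{s+1,l\}$.

No remaining arch separates $s+1$ from $s$, or $s$ from $k$, or $k$ from $l$. Also, $s+1$ and $l$ both lie outside $[k,s]$. So $\rho$ is non-crossing, and $\rho\to_s\pi$. Since $|k|\le s<s+1\le|l|$, the contribution of these two arches to \eqref{cost} drops from $1+|l|-|k|$ to $|l|-|k|-1$, as required.

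For the second claim, colour the sites alternately black and white. A pattern is a bijection from black to white sites, which differs from the rainbow by a finitary permutation. Each step multiplies that permutation by a transposition. Hence all walks ending at $\pi$ have lengths of the same parity.
\end{proof}

\begin{thm}
\label{thm:pos}
With $M=M(\pi)$, one has
\begin{align}
\label{R0}
R_\pi(0,x)=e^{-x^2/4}\sum_{k\ge0}\frac{W_{M+2k}(\pi)}{2^{M+2k}\,(M+2k)!}\,x^{2k}.
\end{align}
In particular, $R_\pi(0,x)>0$ for all real $x$.
\end{thm}

\begin{proof}
The entire functions $g_\pi(x)=e^{x^2/4}\varphi_\pi(x)$ satisfy $2g_\pi'=\sum_i\sum_{\rho\to_i\pi}g_\rho$, by \eqref{ode}. By \eqref{defphi}, $g_\pi(0)$ is $1$ for the rainbow and $0$ otherwise. Iterating the differential equation gives $g_\pi^{(k)}(0)=2^{-k}W_k(\pi)$.

Since $x^M$ divides $\varphi_\pi$, the Taylor series of $g_\pi$ has no term of degree less than $M$. Proposition \ref{prop:walk} now gives \eqref{R0}, and shows that the constant term of the series is positive.
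\end{proof}

\subsection{Return to the proof of Theorem \ref{thm:main}}

Equation \eqref{defR} and Theorem \ref{thm:pos} establish \eqref{main}.

For each $t_0\in\mathbb{C}$, the polynomial $R_\pi(\tau,\tau t_0)$ in $\tau$ has constant term $R_\pi(0,0)>0$. It is therefore non-zero, which proves (i).

By Proposition \ref{prop:Phi} and \eqref{defR}, the leading coefficient of $R_\pi$ in $x$ is a non-zero constant. The complex zeros of $R_\pi(\tau,\cdot)$ thus depend continuously on $\tau$. None is real at $\tau=0$, so none is real for small $|\tau|$. This proves (ii).

Setting $\tau=1$ in \eqref{main}, and using Theorem \ref{thm:exist}, proves (iii). \qed

\begin{remark}
Putting $t=0$ in \eqref{main} gives the leading behaviour of every homogeneous component as the loop weight tends to zero:
\begin{align*}
\Psi_\pi(0)=\frac{W_M(\pi)}{2^M M!}\prod_{p=1}^{n-1}p^{\,m_p(\pi)}\cdot\tau^{M}+O(\tau^{M+1}),
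\qquad M=M(\pi).
\end{align*}
\end{remark}

\begin{remark}
Some restriction on $\tau$ is necessary in part (ii). For $\pi=()()()$ we have $m_1=1$, $m_2=0$ and
\begin{align*}
\psi_\pi(\tau,t)=\tau(t+1)\Big(1+\frac{\tau^2}{6}(t+2)(2t+3)\Big).
\end{align*}
At $\tau=1$ and $t=0,1,2$ this gives the fully packed loop numbers $2,7,17$. The last factor has real zeros as soon as $\tau^2\ge48$. A proof of the remainder of Conjecture \ref{conj}(a) must therefore use the size of the loop weight.
\end{remark}

\end{document}
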